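\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pu}{\mathcal{P}}

\begin{document}

\title[Fully Nonlinear PDE with Convex Gradient Constraints]{A Short Proof of Optimal Regularity for Fully Nonlinear PDE with Convex Gradient Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Safdari's theorem on the existence of solutions in $W^{2,\infty}$, up to the boundary, for fully nonlinear elliptic equations with a convex gradient constraint that may be neither smooth nor strictly convex. The solution is the largest subsolution below one obstacle, and a sup-convolution shows that it obeys the constraint. At each point the obstacle is touched from above by an explicit $C^{2,\alpha}$ function which takes the prescribed boundary values. Regularity then follows from Harnack's inequality and the Evans--Krylov estimate. The proof uses no smoothing, no penalization, and no regularity theorem for free boundary problems.\medskip

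\noindent\textsc{Mathematics Subject Classification.} 35J60, 35B65, 35R35, 35D40.
\end{abstract}

\maketitle

\section{Introduction}

Equations of the form
\[
\max\{F[u],\;H(Du)\}=0,
\]
with $F$ elliptic and $H$ convex, are the Bellman equations of singular stochastic control. For linear $F$, interior bounds on $D^2u$ go back to Evans \cite{Ev} and Wiegner \cite{Wi}, and global bounds to Ishii and Koike \cite{IK}. Yamada \cite{Ya} treated maxima of finitely many linear operators. Hynd and Mawi \cite{HM} treated convex fully nonlinear operators, under a strict convexity hypothesis on $H$. That hypothesis excludes the polyhedral constraints of models with transaction costs. Safdari \cite{Sa} removed it for operators
\[
F[u]:=F(u,Du,D^2u)
\]
without explicit dependence on $x$, and obtained $W^{2,\infty}$ regularity up to the boundary. Our purpose is to give a simpler proof of his theorem.

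We keep the notation of \cite{Sa}. Fix a compact convex set $K\subset\R^n$ with $0$ in its interior, and put
\[
\gamma(x):=\inf\{t>0:x\in tK\},\qquad
\gamma^\circ(p):=\max_{\gamma(\xi)=1}\langle p,\xi\rangle,\qquad
H:=\gamma^\circ-1.
\]
The gauge $\gamma$ is subadditive, positively homogeneous, and comparable to the Euclidean norm. The constraint set $\{H\le0\}$ is the polar of $K$, so it can be any compact convex neighborhood of $0$.

\begin{defn}
A function $w$ is \textbf{$\gamma$-Lipschitz} if $w(x)-w(y)\le\gamma(x-y)$ for all $x,y$ in its domain.
\end{defn}

Such a function satisfies $H(Dw)\le0$ wherever it is differentiable. The functions $\gamma(\cdot-y)$ and $-\gamma(y-\cdot)$ are $\gamma$-Lipschitz, and the property passes to finite-valued suprema and infima. Hence, if $U\subset\R^n$ is bounded and open and $\varphi:\R^n\to\R$ is $\gamma$-Lipschitz, the functions
\[
\rho(x):=\min_{y\in\partial U}[\varphi(y)+\gamma(x-y)],\qquad
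-\bar\rho(x):=\max_{y\in\partial U}[\varphi(y)-\gamma(y-x)]
\]
are $\gamma$-Lipschitz. Both equal $\varphi$ on $\partial U$.

The hypotheses on $F$ are listed in Assumption \ref{as:F} below: $F(z,p,M)$ is uniformly elliptic, Lipschitz, nondecreasing in $z$, and convex or concave in $M$.

\begin{thm}\label{thm:main}
Let $F$ satisfy Assumption \ref{as:F}. Let $\partial U$ and $\varphi:\R^n\to\R$ be of class $C^{2,\alpha}$ for some $\alpha\in(0,1)$, with $\gamma^\circ(D\varphi)<1$. Assume that some $v\in C^0(\overline U)\cap W^{2,n}_{\mathrm{loc}}(U)$ satisfies $-\bar\rho\le v\le\rho$ and $F[v]\le0$ a.e. Then the problem
\begin{equation}\label{eq:main}
\begin{cases}
\max\{F(u,Du,D^2u),\;H(Du)\}=0 & \text{a.e. in }U,\\
u=\varphi & \text{on }\partial U
\end{cases}
\end{equation}
has a solution $u\in W^{2,\infty}(U)$.
\end{thm}

\begin{rem*}
This is Theorem 1 of \cite{Sa} with fewer hypotheses on $F$. There $F$ is also required to be $C^2$, to vanish at the origin, and to satisfy growth conditions on its first and second derivatives. A relaxation of the condition $\gamma^\circ(D\varphi)<1$, given in a remark in \cite{Sa}, is covered in Appendix \ref{sec:app}.
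\end{rem*}

The proof in \cite{Sa}, which is the only one we know of, passes through a double obstacle problem and three nested approximations. The set $K$ is replaced by smooth strictly convex sets, the corresponding obstacles are mollified, and the equation is penalized. The uniform bounds depend on results of \cite{Sa2}, namely a formula for $D^2\rho$, its monotonicity along characteristics, and a description of the singular set of $\rho$. One must also show that the solution does not touch the obstacle on that set. The bound on $D^2u$ is then drawn from the free boundary estimates of Figalli and Shahgholian \cite{FS} and Indrei and Minne \cite{IM1,IM2}.

We use none of these steps, and work directly with the given $K$. Let $\A$ be the set of all $w\in C^0(\overline U)$ such that
\[
-\bar\rho\le w\le\rho,\qquad F[w]\le0\ \text{ in $U$ in the viscosity sense.}
\]
The function $v$ of Theorem \ref{thm:main} belongs to $\A$, because a $W^{2,n}_{\mathrm{loc}}$ function with $F[v]\le0$ a.e. is a viscosity subsolution (Bony's maximum principle; see \cite{Li,CCKS}). So Theorem \ref{thm:main} follows from the next two statements.

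\begin{thm}\label{thm:exist}
Let $F$ satisfy Assumption \ref{as:F}, let $\varphi$ be $\gamma$-Lipschitz, and assume $\A\ne\emptyset$. Then $\A$ has a largest element $u$. This function is $\gamma$-Lipschitz on $\overline U$, and is a viscosity solution of the obstacle problem
\begin{equation}\label{eq:obst}
\max\{F[u],\;u-\rho\}=0\ \text{ in }U,\qquad u=\varphi\ \text{ on }\partial U.
\end{equation}
\end{thm}

\begin{thm}\label{thm:reg}
Let $F,U,\varphi$ be as in Theorem \ref{thm:main}. Then every $\gamma$-Lipschitz viscosity solution of \eqref{eq:obst} belongs to $W^{2,\infty}(U)$ and solves \eqref{eq:main}.
\end{thm}

The ideas we use have the following sources. The equivalence of a gradient constraint with an obstacle is due to Brezis and Sibony \cite{BS}. It is usually proved by comparing the solution with its translates, as Safdari does in his later work on nonlocal equations \cite[Lemma 1]{Sa3}. We build the translations into Perron's method, in Ishii's form \cite[Section 4]{CIL}. For this we use McShane's Lipschitz envelope and the familiar fact that sup-convolutions preserve subsolutions. To bound $\rho$ from above we keep an optimal direction fixed and move the base point. This is how Cannarsa and Sinestrari \cite{CS} prove semiconcavity of minimum time functions.

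The passage from Harnack's inequality to quadratic growth, and from there to $C^{1,1}$ bounds, is the classical interior argument for the obstacle problem \cite{Ca}. Andersson, Shahgholian and Weiss \cite{ASW} explain, for the Laplacian and obstacles given by Hamilton--Jacobi equations, that one-sided bounds on the obstacle suffice in the interior. For linear operators and smooth obstacles, regularity up to the boundary is due to Jensen \cite{Je}. What makes the present proof short is that our upper bounds for $\rho$ equal $\varphi$ on $\partial U$. The interior argument therefore works unchanged up to the boundary.

Section \ref{sec:prelim} contains the proof of Theorem \ref{thm:exist}, the construction of the upper bounds, and the statements of the two elliptic estimates that we quote. Theorem \ref{thm:reg} is proved in Section \ref{sec:reg}. Appendix \ref{sec:app} discusses variants of the hypotheses and is not needed for Theorem \ref{thm:main}.

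\section{Assumptions and Preliminaries}\label{sec:prelim}

We write $d$ for the Euclidean distance to $\partial U$, $\nu$ for the inward unit normal, and $U_r(x):=U\cap B_r(x)$. Unless we say otherwise, $C$ and $c$ are positive constants that depend only on $F,K,U,\varphi,\alpha$.

\begin{assumption}\label{as:F}
There are constants $0<\lambda\le\Lambda$ and $L$ such that, for all $z,z'\in\R$, all $p,p'\in\R^n$, and all symmetric matrices $M,N$ with $N\ge0$,
\begin{enumerate}
\item[\upshape(a)] $-\Lambda\operatorname{tr}N\le F(z,p,M+N)-F(z,p,M)\le-\lambda\operatorname{tr}N$;
\item[\upshape(b)] $|F(z,p,M)-F(z',p',M)|\le L(|z-z'|+|p-p'|)$;
\item[\upshape(c)] $F$ is convex in $M$, or $F$ is concave in $M$;
\item[\upshape(d)] $F$ is nondecreasing in $z$.
\end{enumerate}
\end{assumption}

Conditions (a), (c), (d) follow from Assumption 1 of \cite{Sa}, and (b) is the case $M=N$ of Assumption 3 there. Let $\Pu^+(M)$ and $\Pu^-(M)$ be the maximum and minimum of $\operatorname{tr}(aM)$ over symmetric matrices $\lambda I\le a\le\Lambda I$. Then (a) gives
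\begin{equation}\label{eq:pucci}
-\Pu^+(M)\le F(z,p,M)-F(z,p,0)\le-\Pu^-(M).
\end{equation}

\begin{defn}
A $C^2$ function $\phi$ \emph{touches} a continuous function $w$ \emph{from above} at an interior point $x$ if $\phi(x)=w(x)$ and $\phi\ge w$ near $x$. Touching from below is defined likewise. We call $w$ a (viscosity) \emph{subsolution} if $F[\phi](x)\le0$ at every touching from above, and a \emph{supersolution} if $F[\phi](x)\ge0$ at every touching from below. We write $w\in S^*(A)$ if $\Pu^+(D^2\phi(x))\ge-A$ at every touching from above and $\Pu^-(D^2\phi(x))\le A$ at every touching from below.
\end{defn}

The equation in \eqref{eq:obst} thus says that $u\le\rho$, that $u$ is a subsolution in $U$, and that $u$ is a supersolution in $\{u<\rho\}$. Recall that the supremum of a family of subsolutions, if finite and continuous, is a subsolution \cite[Lemma 4.2]{CIL}.

\subsection{The largest subsolution}

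\begin{lem}\label{lem:env}
If $w\in\A$, then
\[
w^\sharp(x):=\max_{y\in\overline U}\,[w(y)-\gamma(y-x)]
\]
is a $\gamma$-Lipschitz element of $\A$, and $w^\sharp\ge w$.
\end{lem}

\begin{proof}
The function $w^\sharp$ is a supremum of $\gamma$-Lipschitz functions. The choice $y=x$ gives $w^\sharp\ge w\ge-\bar\rho$. Also $w^\sharp\le\rho$, since $w(y)\le\rho(y)\le\rho(x)+\gamma(y-x)$.

Let $\phi$ touch $w^\sharp$ from above at $x\in U$, and let $y$ attain the maximum that defines $w^\sharp(x)$. We may take $y\in U$. Indeed, if $y\in\partial U$ then
\[
w^\sharp(x)=\varphi(y)-\gamma(y-x)\le-\bar\rho(x)\le w(x),
\]
so $x$ itself attains the maximum. Now for small $h$,
\[
w(y+h)\le w^\sharp(x+h)+\gamma(y-x)\le\phi(x+h)+\gamma(y-x),
\]
with equality at $h=0$. Thus $\tilde\phi:=\phi(\cdot+x-y)+\gamma(y-x)$ touches $w$ from above at $y$. By Assumption \ref{as:F}(d), $F[\phi](x)\le F[\tilde\phi](y)\le0$.
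\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:exist}}]
Put $u:=\sup_{w\in\A}w$. By Lemma \ref{lem:env}, $u=\sup_{w\in\A}w^\sharp$. So $u$ is $\gamma$-Lipschitz, and in particular continuous. Hence $u\in\A$, and $u=\varphi$ on $\partial U$.

It remains to carry out the usual last step of Perron's method. Suppose that $u(x)<\rho(x)$, that $\phi$ touches $u$ from below at $x$, and that $F[\phi](x)<0$. For small $\varepsilon,s>0$, the function $\phi_1:=\phi+\varepsilon(s^2-|\cdot-x|^2)$ satisfies $F[\phi_1]<0$ and $\phi_1<\rho$ in $B_{2s}(x)\subset U$, and $\phi_1\le u$ in $B_{2s}(x)\setminus B_s(x)$. Replacing $u$ by $\max\{u,\phi_1\}$ in $B_{2s}(x)$ gives an element of $\A$ that exceeds $u$ at $x$, which is impossible.
\end{proof}

\subsection{Upper bounds for the obstacle}

The functions in the next lemma solve a linear equation $D_\xi\psi=1$, where $\xi$ is a constant vector, with data $\varphi$ on a piece of $\partial U$. This is why the shape of $K$ plays no role in their regularity.

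\begin{lem}\label{lem:psi}
Let $U,\varphi$ be as in Theorem \ref{thm:main}. There are constants $r_0\in(0,1]$ and $C$ with the following property. For each $x_0\in U$ there is a function $\psi$ on $B:=B_{r_0}(x_0)$ such that $\|\psi\|_{C^{2,\alpha}(B)}\le C$, $H(D\psi)\ge0$, and
\[
\psi(x_0)=\rho(x_0),\qquad \psi\ge\rho\ \text{ in }U\cap B,\qquad \psi=\varphi\ \text{ on }\partial U\cap B.
\]
\end{lem}

\begin{proof}
Let $y\in\partial U$ attain the minimum that defines $\rho(x_0)$. Write $x_0=y+t_0\xi$ with $t_0>0$ and $\gamma(\xi)=1$, and put $y_t:=y+t\xi$. We first show that $\xi$ is uniformly transversal to $\partial U$ at $y$. For $0\le t\le t_0$ choose $y'\in\partial U$ with $|y_t-y'|=d(y_t)$. Then
\[
\varphi(y)+t_0=\rho(x_0)\le\varphi(y')+\gamma(y_t-y')+(t_0-t)\le\varphi(y_t)+Cd(y_t)+(t_0-t),
\]
that is,
\begin{equation}\label{eq:ray}
\int_0^t\big(1-D_\xi\varphi(y_s)\big)\,ds\le C\,d(y_t).
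\end{equation}
The integrand is at least $1-\gamma^\circ(D\varphi)$, which has a positive minimum on the convex hull of $\overline U$. So $d(y_t)\ge ct$. In particular the segment $]y,x_0]$ avoids $\partial U$, and therefore lies in $U$. Letting $t\to0$, and then taking $t=t_0$, we get
\[
\langle\xi,\nu(y)\rangle\ge c,\qquad |x_0-y|\le C_0\,d(x_0).
\]

By the first inequality and the implicit function theorem, there are $\delta\in(0,1]$, independent of $x_0$, and a function $\tau$ on $B_\delta(y)$ with $\|\tau\|_{C^{2,\alpha}}\le C$, such that
\[
x-\tau(x)\xi\in\partial U,\qquad D_\xi\tau=1,
\]
and such that $\tau>0$ in $U_\delta(y)$ and $\tau=0$ on $\partial U\cap B_\delta(y)$. The rule $\tau(x+t\xi)=\tau(x)+t$ extends $\tau$ to the cylinder $B_\delta(y)+\R\xi$, which contains $B_\delta(x_0)$. The two displayed properties persist. Define
\begin{equation}\label{eq:psi}
\psi(x):=\varphi\big(x-\tau(x)\xi\big)+\tau(x).
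\end{equation}
Then $\|\psi\|_{C^{2,\alpha}(B_\delta(x_0))}\le C$ and $\psi(x_0)=\varphi(y)+t_0=\rho(x_0)$. Since $D_\xi\psi=1$, we have $H(D\psi)\ge0$. Where $\tau=0$ we have $\psi=\varphi$. Where $\tau\ge0$ we have $\tau=\gamma(\tau\xi)$, and so $\psi\ge\rho$ by the definition of $\rho$.

Take $r_0:=\delta/(C_0+1)$. If $d(x_0)<r_0$, then $B\subset B_\delta(y)$ and we are done. Otherwise $B\subset U$. Since $\tau$ can vanish only on $\partial U$, and $\tau(x_0)>0$, we then have $\tau>0$ on all of $B$.
\end{proof}

\subsection{Two elliptic estimates}

We quote two standard results on uniformly elliptic equations. Neither involves an obstacle or a constraint. In both, $\partial U$ is $C^{2,\alpha}$, $x_0\in U$, $0<r\le1$, and $w$ is a continuous function on $\overline U\cap B_r(x_0)$ that vanishes on the possibly empty set $\partial U\cap B_r(x_0)$. The constants do not depend on $x_0$ or $r$.

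\begin{known}[Harnack's inequality]\label{thm:harnack}
There are $\kappa\in(0,\frac14)$ and $C$, depending only on $\lambda,\Lambda,U$, such that if $w\ge0$ and $w\in S^*(A)$ in $U_r(x_0)$, then
\[
\sup_{U_{\kappa r}(x_0)}\frac{w}{\min\{d,r\}}\le C\Big(\inf_{U_{\kappa r}(x_0)}\frac{w}{\min\{d,r\}}+Ar\Big).
\]
\end{known}

If $d(x_0)\ge2\kappa r$, the denominator lies between $\kappa r$ and $r$, and this is the Krylov--Safonov inequality \cite[Theorem 4.3]{CC}. If $d(x_0)<2\kappa r$ and $\kappa$ is small, then after flattening $\partial U$ and rescaling it is the boundary inequality
\[
\sup_{B_1^+}\,(w/x_n)\le C\big(\inf_{B_1^+}\,(w/x_n)+A\big).
\]
The latter holds, with $C=C(n,\lambda,\Lambda,b)$, for nonnegative viscosity solutions of $\Pu^-(D^2w)-b|Dw|\le A$ and $\Pu^+(D^2w)+b|Dw|\ge-A$ in the half ball $B_2^+$ that vanish on $\{x_n=0\}$. See \cite[Theorems 1.2--1.4]{Si}, or \cite[Propositions 2.1, 2.4 and 2.5]{SS}.

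\begin{known}[Evans--Krylov estimate]\label{thm:EK}
Let $G(x,z,p,M)$ satisfy parts {\upshape(a)--(c)} of Assumption \ref{as:F} uniformly in $x\in B_r(x_0)$, and let
\[
|G(x,0,0,0)|\le A,\qquad |G(x,z,p,M)-G(x',z,p,M)|\le A|x-x'|^\alpha.
\]
If $w$ is a viscosity solution of $G(x,w,Dw,D^2w)=0$ in $U_r(x_0)$ with $|w|\le Ar^2$, then $w$ is $C^2$ near $x_0$, and $|D^2w(x_0)|\le C(\lambda,\Lambda,L,\alpha,A,U)$.
\end{known}

For $r=1$ this is contained in the local $C^{2,\beta}$ estimates, in the interior and at the boundary, for convex or concave equations with H\"older dependence on $x$. These are due to Evans, Krylov, Safonov \cite{Sf} and Caffarelli \cite[Chapters 6 and 8]{CC}. For viscosity solutions at the boundary see \cite{SS}, and for operators of the above general form see \cite{LWZ}. For $r<1$ one applies these estimates to $r^{-2}w(x_0+rx)$, whose operator is $G(x_0+rx,r^2z,rp,M)$. The rescaling does not increase the structure constants or the local $C^{2,\alpha}$ bounds of the boundary.

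\section{Proof of Theorem \ref{thm:reg}}\label{sec:reg}

Let $u$ be a $\gamma$-Lipschitz viscosity solution of \eqref{eq:obst}, and set
\[
P:=\{x\in U:u(x)=\rho(x)\},\qquad E:=U\setminus P.
\]
The set $E$ is open, and $F[u]=0$ there in the viscosity sense. For $x_0\in P$ let $\psi_{x_0}$ be the function of Lemma \ref{lem:psi}. It touches $u$ from above at $x_0$.

Part I shows that Harnack's inequality is applicable across $P$. Parts II and III bound the second differences of $u$ on $P$ and on $E$, and Part IV combines the two bounds.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:reg}}]
PART I: \emph{$u\in S^*(C)$ in $U$.}

Let $\phi$ touch $u$ at $x\in U$. Since $u$ is $\gamma$-Lipschitz and equals $\varphi$ on $\partial U$, we have $|u(x)|+|D\phi(x)|\le C$. Hence $|F(u(x),D\phi(x),0)|\le C$. If $\phi$ touches from above, then $F[\phi](x)\le0$, and \eqref{eq:pucci} gives $\Pu^+(D^2\phi(x))\ge-C$. If $\phi$ touches from below and $x\in E$, then $F[\phi](x)\ge0$, and \eqref{eq:pucci} gives $\Pu^-(D^2\phi(x))\le C$. If $\phi$ touches from below and $x\in P$, then it also touches $\psi_x$ from below. So $D^2\phi(x)\le D^2\psi_x(x)\le CI$, and again $\Pu^-(D^2\phi(x))\le C$.
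\medskip

PART II: \emph{With $r_1:=\kappa r_0$, we have}
\begin{equation}\label{eq:growth}
|u-\psi_{x_0}|\le Cr^2\ \text{ in }U_r(x_0),\qquad\text{for all }x_0\in P,\ 0<r\le r_1.
\end{equation}

The function $w:=\psi_{x_0}-u$ is nonnegative in $U_{r_0}(x_0)$, and it vanishes at $x_0$ and on $\partial U\cap B_{r_0}(x_0)$. It belongs to $S^*(C)$ by Part I and the bound on $D^2\psi_{x_0}$. Apply Theorem \ref{thm:harnack} with radius $r/\kappa$. The infimum is zero, and \eqref{eq:growth} follows.
\medskip

PART III: \emph{$u$ is $C^2$ in $E$, and $|D^2u|\le C$ there.}

Let $x\in E$ and $r:=\min\{\operatorname{dist}(x,P),\,r_1/3\}$, where $\operatorname{dist}(x,\emptyset)=\infty$. Then $r>0$ and $U_r(x)\subset E$. If $r=r_1/3$, put $\psi:=\varphi$. Otherwise choose $x_0\in P$ with $|x-x_0|<2r$, so that $B_r(x)\subset B_{3r}(x_0)$, and put $\psi:=\psi_{x_0}$. In both cases $\|\psi\|_{C^{2,\alpha}(B_r(x))}\le C$, and $w:=u-\psi$ satisfies
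\[
w=0\ \text{ on }\partial U\cap B_r(x),\qquad |w|\le Cr^2\ \text{ in }U_r(x).
\]
The last bound holds in the first case because $r$ is a fixed constant, and in the second by \eqref{eq:growth}. In $U_r(x)$ the function $w$ is a viscosity solution of $G=0$, where
\[
G(\cdot,z,p,M):=F(\psi+z,\;D\psi+p,\;D^2\psi+M).
\]
Since $F$ is Lipschitz in all its arguments, $G$ satisfies the hypotheses of Theorem \ref{thm:EK} with $A=C$. Thus $u$ is $C^2$ near $x$, and $|D^2u(x)|\le C$.
\medskip

PART IV: \emph{Conclusion.}

By Part II on $P$ and Part III on $E$, there is one constant $C$ such that every $x\in U$ satisfies
\[
|u(x+h)+u(x-h)-2u(x)|\le C|h|^2
\]
for all $h$ that are small enough, depending on $x$. So at each point of $U$, the continuous functions $g_\pm:=C|x|^2\pm u$ have strictly positive second differences for small $h\ne0$. Consequently, on a segment in $U$, the difference between $g_\pm$ and an affine function has no interior maximum. This means that $g_\pm$ are convex on every such segment. Hence $-2CI\le D^2u\le2CI$ in $U$ in the sense of distributions, and $u\in W^{2,\infty}(U)$.

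In particular $u$ is $C^1$ in $U$ and has a second order Taylor expansion almost everywhere. As $u$ is a $\gamma$-Lipschitz subsolution, we get $H(Du)\le0$ and $F[u]\le0$ a.e. On $E$ we have $F[u]=0$. At $x\in P$ we have $Du(x)=D\psi_x(x)$, so $H(Du(x))\ge0$ by Lemma \ref{lem:psi}. Therefore $u$ solves \eqref{eq:main}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\appendix

\section{Variants of the Hypotheses}\label{sec:app}

\subsection{Boundary data that reach the constraint}

In \cite{Sa} it is noted that the hypothesis $\gamma^\circ(D\varphi)<1$ can be relaxed to a condition which is equivalent to
\begin{enumerate}
\item[($*$)] $\gamma^\circ(D\varphi)\le1$ in $\R^n$, and $D_\xi\varphi(y)<1$ whenever $\gamma(\xi)=1$ and $\xi$ is tangent to $\partial U$ at $y$.
\end{enumerate}
We show that Theorem \ref{thm:reg}, and hence Theorem \ref{thm:main}, holds under ($*$). By compactness there is $\theta>0$ such that, for all $y\in\partial U$ and $\gamma(\xi)=1$,
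\begin{equation}\label{eq:alt}
|\langle\xi,\nu(y)\rangle|\ge\theta\qquad\text{or}\qquad D_\xi\varphi\le1-\theta\ \text{ on }B_\theta(y).
\end{equation}

In the proof of Lemma \ref{lem:psi}, choose the minimizer $y$ nearest to $x_0$. Then $]y,x_0]\subset U$, because any boundary point on this segment would be a minimizer too. Inequality \eqref{eq:ray} still holds, with a nonnegative integrand. Dividing by $t$ and letting $t\to0$ gives $1-D_\xi\varphi(y)\le C\langle\xi,\nu(y)\rangle$. By \eqref{eq:alt}, $\langle\xi,\nu(y)\rangle\ge c$. So $\psi_{x_0}$ can be defined as before. It has the properties stated in Lemma \ref{lem:psi} on the ball of radius $\min\{d(x_0),\delta\}$ about $x_0$, and also on the ball of radius $\delta/2$ if $|x_0-y|\le\delta/2$.

Part II applies on these balls, and this is enough for Parts I and IV. It also gives \eqref{eq:growth} up to a fixed radius, as Part III requires, except at points $x_0\in P$ with
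\[
|x_0-y|>\delta/2,\qquad d_0:=d(x_0)<\varepsilon.
\]
Here $\varepsilon\in(0,\delta)$ is a small constant to be chosen. At such a point \eqref{eq:growth} holds for $r\le\kappa d_0$. For larger $r$ we construct a substitute for $\psi_{x_0}$.

Let $y'\in\partial U$ satisfy $|x_0-y'|=d_0$. If $\varepsilon$ is small, the second alternative of \eqref{eq:alt} at $y'$ contradicts \eqref{eq:ray} with $t=t_0$. The inequality $\langle\xi,\nu(y')\rangle\ge\theta$ is also impossible, since it would make $]y,x_0[$ meet $\partial U$ within distance $Cd_0$ of $x_0$. Hence $\langle\xi,\nu(y')\rangle\le-\theta$.

Define $\tilde\tau$ and $\tilde\psi$ as in \eqref{eq:psi}, on a ball of fixed radius about $y'$, by projecting along $\xi$ onto the part of $\partial U$ near $y'$. Now $\tilde\tau\le0$ in $\overline U$. Since $u$ is $\gamma$-Lipschitz, $w:=u-\tilde\psi\ge0$ there. Also $w=0$ on $\partial U$ and $w\in S^*(C)$. The equality $u(x_0)-u(y)=\gamma(x_0-y)$ forces $u(y_t)=u(y)+t$ for $0\le t\le t_0$. So $w=w(x_0)$ on the part of $[y,x_0]$ inside the ball. For $r$ below a fixed constant, the point of this segment at distance $\kappa r/2$ from $x_0$ has $d\ge cr$, by transversality. Thus Theorem \ref{thm:harnack} yields
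\begin{equation}\label{eq:exit}
\frac{w}{\min\{d,r\}}\le C_1\Big(\frac{w(x_0)}{r}+r\Big)\qquad\text{in }U_{\kappa r}(x_0),
\end{equation}
with $C_1\ge1$ independent of $\varepsilon$. For small $\varepsilon$ we may take $r=2C_1d_0$ and evaluate at $x_0$. This gives $w(x_0)\le4C_1^2d_0^2$. Inserting this in \eqref{eq:exit}, we find $|u-\tilde\psi|\le Cr^2$ in $U_r(x_0)$ for all $r$ between $\kappa d_0$ and a fixed constant. For these radii Part III goes through with $\tilde\psi$ in place of $\psi_{x_0}$. \qed

\subsection{The regularity of the boundary data}

Contrary to a remark in \cite{Sa}, the hypothesis $\varphi\in C^{2,\alpha}$ cannot be weakened to $\varphi\in C^{1,1}$. Take $n=2$, $F[u]=-\Delta u$, and $K=\overline B_1$. Let $U$ be a smooth bounded convex domain in the upper half plane whose boundary contains an interval of the real axis around $0$. The harmonic function
\[
h:=\varepsilon\operatorname{Im}(\zeta^2\log\zeta),\qquad\zeta=x_1+ix_2,
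\]
has unbounded second derivatives in $U$, and equals $\varepsilon\pi\min\{x_1,0\}^2$ on the real axis. For small $\varepsilon>0$ we have $|Dh|<1$ on $\overline U$, and $h|_{\partial U}$ has a $C^{1,1}$ extension $\varphi$ with $|D\varphi|<1$. So $v=h$ is an admissible subsolution.

Suppose $u\in W^{2,\infty}(U)$ solves \eqref{eq:main}. At an interior extremum of $u-h$ we have $|Du|=|Dh|<1$, so $u-h$ is harmonic nearby. The strong maximum principle then gives $u=h$, contradicting $h\notin W^{2,\infty}(U)$.

\begin{thebibliography}{99}

\bibitem{ASW} J. Andersson, H. Shahgholian and G. S. Weiss, \emph{Double obstacle problems with obstacles given by non-$C^2$ Hamilton--Jacobi equations}, Arch. Ration. Mech. Anal. 206 (2012), 779--819.

\bibitem{BS} H. Brezis and M. Sibony, \emph{\'Equivalence de deux in\'equations variationnelles et applications}, Arch. Ration. Mech. Anal. 41 (1971), 254--265.

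\bibitem{Ca} L. A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. 4 (1998), 383--402.

\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem{CCKS} L. A. Caffarelli, M. G. Crandall, M. Kocan and A. \'Swi\k{e}ch, \emph{On viscosity solutions of fully nonlinear equations with measurable ingredients}, Comm. Pure Appl. Math. 49 (1996), 365--397.

\bibitem{CS} P. Cannarsa and C. Sinestrari, \emph{Convexity properties of the minimum time function}, Calc. Var. Partial Differential Equations 3 (1995), 273--298.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{Ev} L. C. Evans, \emph{A second order elliptic equation with gradient constraint}, Comm. Partial Differential Equations 4 (1979), 555--572.

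\bibitem{FS} A. Figalli and H. Shahgholian, \emph{A general class of free boundary problems for fully nonlinear elliptic equations}, Arch. Ration. Mech. Anal. 213 (2014), 269--286.

\bibitem{HM} R. Hynd and H. Mawi, \emph{On Hamilton--Jacobi--Bellman equations with convex gradient constraints}, Interfaces Free Bound. 18 (2016), 291--315.

\bibitem{IM1} E. Indrei and A. Minne, \emph{Regularity of solutions to fully nonlinear elliptic and parabolic free boundary problems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1259--1277.

\bibitem{IM2} E. Indrei and A. Minne, \emph{Nontransversal intersection of free and fixed boundaries for fully nonlinear elliptic operators in two dimensions}, Anal. PDE 9 (2016), 487--502.

\bibitem{IK} H. Ishii and S. Koike, \emph{Boundary regularity and uniqueness for an elliptic equation with gradient constraint}, Comm. Partial Differential Equations 8 (1983), 317--346.

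\bibitem{Je} R. Jensen, \emph{Boundary regularity for variational inequalities}, Indiana Univ. Math. J. 29 (1980), 495--504.

\bibitem{LWZ} Y. Lian, L. Wang and K. Zhang, \emph{Pointwise regularity for fully nonlinear elliptic equations in general forms}, arXiv:2012.00324.

\bibitem{Li} P.-L. Lions, \emph{A remark on Bony maximum principle}, Proc. Amer. Math. Soc. 88 (1983), 503--508.

\bibitem{Sa} M. Safdari, \emph{Double obstacle problems and fully nonlinear PDE with non-strictly convex gradient constraints}, J. Differential Equations 278 (2021), 358--392; arXiv:1907.04683.

\bibitem{Sa2} M. Safdari, \emph{Global optimal regularity for variational problems with nonsmooth non-strictly convex gradient constraints}, J. Differential Equations 279 (2021), 76--135; arXiv:1807.01590.

\bibitem{Sa3} M. Safdari, \emph{Nonlocal equations with gradient constraints}, arXiv:2106.02653.

\bibitem{Sf} M. V. Safonov, \emph{Classical solution of second-order nonlinear elliptic equations}, Math. USSR-Izv. 33 (1989), 597--612.

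\bibitem{SS} L. Silvestre and B. Sirakov, \emph{Boundary regularity for viscosity solutions of fully nonlinear elliptic equations}, Comm. Partial Differential Equations 39 (2014), 1694--1717; arXiv:1306.6672.

\bibitem{Si} B. Sirakov, \emph{Boundary Harnack estimates and quantitative strong maximum principles for uniformly elliptic PDE}, Int. Math. Res. Not. IMRN 2018, 7457--7482; arXiv:1608.01359.

\bibitem{Wi} M. Wiegner, \emph{The $C^{1,1}$-character of solutions of second order elliptic equations with gradient constraint}, Comm. Partial Differential Equations 6 (1981), 361--371.

\bibitem{Ya} N. Yamada, \emph{The Hamilton--Jacobi--Bellman equation with a gradient constraint}, J. Differential Equations 71 (1988), 185--199.

\end{thebibliography}

\end{document}
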